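\documentclass[letterpaper, reqno, 11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{The optimal constant in the polynomial Wolff axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the constant in the polynomial Wolff axioms, for direction-separated tubes, depends on the complexity $E$ of the semialgebraic set. In every dimension we show that it lies between the Kakeya maximal constants at two scales that are fixed powers of $1/E$, however thin the tubes may be. It is therefore comparable to $\log E$ in the plane, and it is $O(E^\varepsilon)$ for all $\varepsilon>0$ precisely when the Kakeya maximal conjecture holds. With recent Kakeya theorems, this gives the bound $O(E^\varepsilon)$ in three dimensions, and the essentially sharp dependence on the degree in Guth's conjecture for hypersurfaces in three and four dimensions.
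\end{abstract}

\maketitle

\section{Introduction}

A $\delta$-tube is the $\delta$-neighborhood of a unit line segment in $\R^n$, where $n\ge2$. Given a set $\T$ of such tubes with $\delta$-separated directions, and $0<\delta\le\lambda\le1$, we are interested in the inequality
\begin{equation}\label{main}
\#\big\{T\in\T: |T\cap S|\ge\lambda|T|\big\}\le K\,|S|\,\delta^{1-n}\lambda^{-n}.
\end{equation}
The Kakeya maximal conjecture, in restricted weak-type form, asserts that this holds for all measurable $S$ with $K=C_\varepsilon\delta^{-\varepsilon}$.

Guth and Zahl \cite{GZ}, strengthening the axioms of Wolff \cite{W}, conjectured that $K$ can be taken independent of $\delta$ when $S$ is semialgebraic of complexity at most $E$. The case of tubes contained in the neighborhood of a variety, conjectured with an $\varepsilon$-loss by Guth \cite{G2}, was settled by Guth \cite{G1} in $\R^3$ and by Zahl \cite{Z1} in $\R^4$. Katz and Rogers \cite{KR} proved \eqref{main} in all dimensions with $K=C(n,E,\varepsilon)\delta^{-\varepsilon}$, and multiscale versions of their theorem led to new Kakeya estimates \cite{HRZ,Z2}. Recently Binyamini and Salant \cite{BS} removed the factor $\delta^{-\varepsilon}$ and showed that $K$ can be taken to be a polynomial in $E$. What remains is to find the true dependence on $E$.

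\begin{defn}
Let $A_n(E)$ be the least $K$ for which \eqref{main} holds for all $\delta,\lambda,\T$ and all semialgebraic $S$ of complexity at most $E$. For $0<\rho\le1$, let $K_n(\rho)$ be the least $K$ for which it holds for all $\delta\ge\rho$, all $\lambda,\T$ and all measurable $S$. Define $A_n^*(E)$ and $K^*_n(\rho)$ in the same way, but with $\lambda=1$ and counting only the tubes $T\subset S$.
\end{defn}

Thus \cite{BS} gives $A_n(E)\le E^{C(n)}$. The bound that one would like is the following.

\begin{conjecture}\label{conj}
For every $\varepsilon>0$ we have $A_n(E)\le C(n,\varepsilon)E^\varepsilon$.
\end{conjecture}

We will prove that semialgebraic sets of complexity $E$ behave no worse than arbitrary sets do at the scale $E^{-C}$, even when $\delta$ is far smaller than this scale.

\begin{thm}\label{mainThm}
For every $n\ge2$ there is a constant $C=C(n)$ so that, for all $E\ge2$,
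$$C^{-1}K_n(E^{-1/C})\le A_n(E)\le C\,K_n(E^{-C})$$
and
$$C^{-1}K^*_n(E^{-1/C})\le A^*_n(E)\le C\,K^*_n(E^{-C}).$$
\end{thm}

The lower bounds are easy. With the Kakeya sets of \cite{FS,Al}, they show that $A_n(E)\ge A_n^*(E)\gtrsim(\log E)^{n-1}$. The upper bounds have the following consequences.

\begin{cor}\label{mainCor}
\begin{enumerate}
\item[(a)] Both $A_2(E)$ and $A_2^*(E)$ are comparable to $\log E$.
\item[(b)] In each dimension, Conjecture~\ref{conj} is equivalent to the Kakeya maximal conjecture.
\item[(c)] Suppose that Kakeya sets in $\R^n$ have Hausdorff dimension $n$. Then $A_n^*(E)\le C(n,\varepsilon)E^\varepsilon$. In particular, if $Z$ is the zero set of a nonzero polynomial of degree at most $D$, then the number of $\delta$-tubes in $B(0,2)$, with $\delta$-separated directions, that lie in the $\delta$-neighborhood of $Z$ is at most $C(n,\varepsilon)D^{1+\varepsilon}\delta^{2-n}$.
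\end{enumerate}
\end{cor}

The Kakeya maximal conjecture in $\R^3$ is the main theorem of the preprint \cite{O1}, and by (b) this yields Conjecture~\ref{conj} for $n=3$. The hypothesis of (c) is the theorem of Wang and Zahl \cite{WZ} when $n=3$, and the main theorem of the preprint \cite{O2} when $n=4$. A union of $D\le\delta^{-1}$ hyperplanes shows that the power of $D$ in (c) is sharp up to $\varepsilon$. Theorem~\ref{mainThm} itself does not depend on any of these works. We do not prove Conjecture~\ref{conj} for $n\ge4$, where by (b) it is an open case of the Kakeya maximal conjecture. We also make no attempt to compute $C(n)$.

If $S$ occupies a proportion $E^{-C}$ of a unit ball, then it can be thickened by a power of $1/E$ without doubling its measure, and the upper bounds follow at once. The difficulty is that $S$ may be much thinner than this, and curved, so that no affine map makes it large. An example is the $\delta$-neighborhood of the quadric $x_1x_4-x_2x_3=1$. However, this set is made large by the polynomial map $x\mapsto(x_1,x_2,x_3,(x_1x_4-x_2x_3-1)/\delta)$, and we will show that something similar always happens, with polynomials whose degree depends only on $n$.

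After collecting some tools in the second section, we treat in the third a set that is made large by a single polynomial map. These maps form a semialgebraic family, so each can be replaced by one with polynomially bounded coefficients that acts on lines in almost the same way. In the fourth section we attach to a typical point of $S$ a norm on polynomials, whose unit ball contains suitable maps. In the fifth we show that the norm varies little along lines, and we group the lines according to their norms. The pieces are put together in the final section.

Several of the ideas are borrowed. The use of a semialgebraic section, and of the fact that its Jacobian is monic along each line, is from \cite{KR}. We use it in the simplified form of \cite{BS}, from which we also take the passage from tubes to lines. The fourth section adapts to valuation rings three arguments from algebraic geometry: the saturation of lattices of G\'erard and Levelt \cite{GL}, Landsberg's theorem on osculating lines \cite{La}, and the bounds for orders of vanishing along chains of curves in \cite{Na,EKL,HK}. Lemma~\ref{atlas} is a crude substitute for the cellular parametrizations of \cite{BN}.

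\section{Semialgebraic sets, logarithmic derivatives and Nagata dimension}

From now on $d=n-1$. Constants, written $C$, $c$ or implicit in $\lesssim$, depend only on $n$ and may change from line to line. The complexity of a semialgebraic set is the least sum of the degrees of polynomials whose signs determine membership, and the complexity of a function is that of its graph. (Counting repeated polynomials with multiplicity changes this by at most a fixed power, which does not affect Theorem~\ref{mainThm}.) When a parameter $N\ge2$ is understood, we call a set or function \emph{tame} if its complexity is at most $N^C$.

In a fixed number of variables, cylindrical decomposition has polynomial cost \cite[Chapters 5 and 11]{BPR}. We use the following consequences without comment. A first-order formula in boundedly many variables, involving at most $N^C$ tame sets, defines a tame set. A tame set has at most $N^C$ connected components, and a tame section over its projection. A tame function is smooth off a closed tame null set, and its derivatives of bounded order are tame. For a semialgebraic family, these constructions can be performed semialgebraically in the parameters.

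We also use Wongkew's lemma \cite{Wo}: the $\eta$-neighborhood of the zero set of a nonzero polynomial of degree at most $N$ meets a ball of bounded radius in measure $O(N\eta)$. The same then holds for the boundary of a set of complexity at most $N$.

\begin{lem}\label{logder}
Let $f$ be a function of complexity at most $N$ on a subset of $(0,1)^k$, where $k\le n$, and let $\mu\ge1$. Then
$$\big|\{u:|\nabla f(u)|>\mu|f(u)|\}\big|\le N^C/\mu.$$
If $f>0$, then $\lfloor\log_2f\rfloor$ takes at most $(N\mu)^C$ values outside a set of measure $1/\mu$.
\end{lem}

\begin{proof}
For the first claim we may take $k=1$, by Fubini's theorem. Up to finitely many points, the set is a union of at most $N^C$ intervals $I$ on which $f$ is smooth and nonzero and $|(\log|f|)'|>\mu$. There is a nontrivial relation $\sum_{j\le N}p_j(t)f(t)^j=0$ with polynomials $p_j$ of degree at most $N$. Choose an interval $I'\subset I$ whose length, and whose distance from the complex roots of the nonzero $p_j$, are at least $|I|/N^C$. On $I'$ each $\log|p_j|$ varies by at most $N^C$. At each point the two largest terms in the relation agree up to a factor of $N$, so $\log|f|$ is within $\log N$ of $(\log|p_i|-\log|p_j|)/(j-i)$ for some $i<j$. Thus the image of $I'$ under $\log|f|$ has measure at most $N^C$, which gives $\mu|I|\le N^C$.

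For the second claim, let $\nu$ be an integer and let $D$ be the interior of the set where $f$ is smooth and $|\nabla f|\le\nu f$. By the first claim and Wongkew's lemma, the grid cubes of side $1/\nu$ contained in $D$ cover the domain of $f$ up to measure $N^C/\nu$. On each of them $f$ varies by a bounded factor, and we take $\nu=\lceil\mu N^C\rceil$.
\end{proof}

The first claim extends to vector-valued functions, one coordinate at a time. In the next lemma the number of pieces cannot be bounded in terms of $N$, but a given tame map sees few of them.

\begin{lem}\label{atlas}
Let $\Omega\subset[-1,1]^d$ have complexity at most $N$. There are countably many tame diffeomorphisms $\phi_\alpha:(0,1)^d\to\Omega_\alpha$, onto disjoint subsets that cover $\Omega$ up to a null set, so that each $|\det D\phi_\alpha|$ varies by a factor of at most $2^d$.

Moreover, let $g$ be a map of complexity at most $N'\ge N$ from a subset of $(0,1)^n$ to $\Omega$. Then there is a list of at most $(N')^C$ indices so that the preimages $g^{-1}(\Omega_\alpha)$, with $\alpha$ not listed, have total measure at most $1/N'$.
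\end{lem}

\begin{proof}
We induct on $d$ with $n$ fixed, the case $d=0$ being trivial. Up to a null set, $\Omega$ is a disjoint union of at most $N^C$ bands $\{(v',t):v'\in\Omega',\ f_0(v')<t<f_1(v')\}$, with $\Omega'$ open and $f_0,f_1$ smooth and tame. Apply the induction hypothesis to each of the sets $\Omega'_k=\{2^k\le f_1-f_0<2^{k+1}\}$, $k\in\mathbb Z$, and extend the resulting maps affinely in the last variable.

Given $g$, let $g'$ consist of its first $d-1$ coordinates. For each band, Lemma~\ref{logder} applied to $(f_1-f_0)\circ g'$ leaves only $(N')^C$ values of $k$, after removing a set whose measure is any prescribed power of $1/N'$. For each of these we apply the induction hypothesis to the restriction of $g'$ to the preimage of $\Omega_k'$, with $N'$ replaced by a large power of itself.
\end{proof}

By a \emph{segment with direction} $v\in[-1,1]^d$ we mean a map $\ell(s)=b+s(v,1)$, with $s\in[0,1]$ and $b\in\R^n$. Let $\Omega_\lambda(S)$ be the set of directions of segments with $|\ell^{-1}(S)|\ge\lambda$, and let $\Omega^*(S)$ be the set of directions of segments contained in $S$. The second set is tame if $S$ is. For the first we use an approximation.

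\begin{lem}\label{select}
Let $S\subset\R^n$ have complexity at most $N$ and let $0<\lambda\le1$. There is a tame set $\Omega$ with $\Omega_\lambda(S)\subset\Omega\subset[-1,1]^d$, and a tame $b:\Omega\to\R^n$, so that $\ell_v(s)=b(v)+s(v,1)$ satisfies $|\ell_v^{-1}(S)|\ge\lambda/2$ for all $v\in\Omega$. The complexity bounds do not depend on $\lambda$.
\end{lem}

\begin{proof}
Over each cell of a cylindrical decomposition of the space of segments, $\ell^{-1}(S)$ consists of points and at most $L=N^C$ intervals, whose lengths $l_j$ are tame functions. Put $h=\lambda/(2L)$. The condition $\sum_j\min(h\lfloor l_j/h\rfloor,\lambda)\ge\lambda/2$ is tame, being a Boolean combination of the conditions $l_j\ge kh$ with $k\le2L$. It follows from $|\ell^{-1}(S)|\ge\lambda$ and implies $|\ell^{-1}(S)|\ge\lambda/2$. We project to the directions and take a section.
\end{proof}

For any semialgebraic $b$ we write $F(v,s)=b(v)+s(v,1)$. Subtracting multiples of the last column of $DF$ from the others, we see that $\det DF(v,s)$ is a monic polynomial of degree $d$ in $s$ whenever $b$ is smooth near $v$.

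Finally, fix an integer $m=m(n)$ so large that
\begin{equation}\label{mdef}
M:=\binom{m+n}{n}>(nm+1)^{n-1},
\end{equation}
and let $\Phi:\R^n\to\R^M$ list the monomials of degree at most $m$. For $Q,Q'\in GL_M(\R)$ we write
$$\dist(Q,Q')=\log\max\big(\|Q^{-1}Q'\|,\|Q'^{-1}Q\|\big).$$
This is comparable to the Riemannian distance in the symmetric space $GL_M(\R)/O(M)$. Lang and Schlichenmaier proved that homogeneous Hadamard manifolds have finite Nagata dimension \cite[Proposition 3.6]{LS}, which in this case means the following.

\begin{thm}[Lang--Schlichenmaier]\label{nagata}
For every $r>0$, there is a countable cover of $GL_M(\R)$ by sets of diameter at most $Cr$, so that every set of diameter at most $r$ meets at most $C$ of them.
\end{thm}

\section{Segments that belong to a single patch}

The following definition describes a set that is made large by a polynomial map.

\begin{defn}
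An $R$-patch $(P,J,G,U)$ consists of a polynomial map $P:\R^n\to\R^n$ of degree at most $m$, a number $J>0$, and Borel sets $G,U\subset\R^n$, with the following property. For every $x\in G$ we have $|\det DP(x)|\ge J$, and every point of $B(P(x),1/R)$ equals $P(y)$ for some $y\in U$ with
$$0<|\det DP(y)|\le2|\det DP(x)|.$$
A segment belongs to the patch if it meets $G$, and $|P|\le R$ and $|\det DP|\le RJ$ along it.
\end{defn}

Nothing is assumed about the coefficients of $P$. Nevertheless, the segments can be replaced by a configuration at the scale $R^{-C}$.

\begin{prop}\label{model}
Let $R$ be sufficiently large, let $(P,J,G,U)$ be an $R$-patch, and let $\Theta\subset[-1,1]^d$ be a nonempty measurable set. Suppose that for each $v\in\Theta$ we have a segment $\ell_v$, with direction $v$, that belongs to the patch. Then there are $\kappa>0$, an open set $S'\subset\R^n$ and a set $\Theta'\subset[-1,1]^d$ with
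$$|S'|\lesssim\kappa|U|\qquad\text{and}\qquad\kappa|\Theta|\le|\Theta'|+\kappa|U|,$$
so that the following holds with $\rho=R^{-C}$. For every $v'\in\Theta'$ there are $v\in\Theta$ and a segment $\ell'$ with direction $v'$ such that $B(\ell'(s),\rho)\subset S'$ whenever $\ell_v(s)\in G$.
\end{prop}

\begin{proof}
We regard $R$ and $p=(P,J)$ as parameters. Write $\Delta_p=J^{-1}\det DP$ and $\Psi_p=(P,\Delta_p)$. We give the space of polynomial curves $[0,1]\to\R^{n+1}$ of degree at most $nm$ the supremum norm. Let $\mathcal V$ be the compact set of curves of norm at most $2R$ whose last coordinate has norm at least $1$. Put
$$\Gamma_p(v)=\mathcal V\cap\{\Psi_p\circ\ell:\ \ell\text{ has direction }v\},\qquad\Theta_p=\{v\in[-1,1]^d:\Gamma_p(v)\ne\emptyset\}.$$
Note that $\Psi_p\circ\ell_v\in\Gamma_p(v)$ for $v\in\Theta$.

\emph{Step 1: parametrizing the directions.} Choose $b(v)$, semialgebraically in $(R,p,v)$, so that $\Psi_p\circ F(v,\cdot)\in\mathcal V$ for $v\in\Theta_p$. Let $a(v)$ be the list of coefficients of the polynomial $s\mapsto P(F(v,s))$, so that $|a|\lesssim R$. For almost every $v\in\Theta_p$, the polynomial
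$$s\mapsto\det D(P\circ F)(v,s)=J\,\Delta_p(F(v,s))\det DF(v,s)$$
has norm $\gtrsim J$, as the last factor is monic. The last column of $D(P\circ F)$ is $O(R)$. Expanding along it and using the Cauchy--Binet formula, we find that some $d\times d$ minor of $Da(v)$ has size $\gtrsim J/R$.

We split $\Theta_p$, minus a null set, according to which minor is the largest. On each piece, the corresponding $d$ coordinates of $a$ define a map with finite fibers of bounded size. Ordering each fiber lexicographically, we split further so that the map is injective. We then translate the images apart, scale them by $c/R$, and invert. This gives an injection $\theta_p$ from an open set $D_p\subset(0,1)^d$ onto almost all of $\Theta_p$, which is smooth and satisfies
$$w_p:=J|\det D\theta_p|\lesssim R^n.$$
All of these objects are semialgebraic in $(R,p)$.

\emph{Step 2: finding a model.} Put $\eta=R^{-2n-2}$. Given $q=(P_q,J_q)$ and $\sigma\ge2$, call $z\in D_p$ \emph{matched} if $z\in D_q$, if $w_q(z)\ge w_p(z)-\eta$, and if every curve in $\Gamma_p(\theta_p(z))$ is within $\eta$ of $\Psi_q\circ\ell'$ for some segment $\ell'\subset B(0,\sigma)$ with direction $\theta_q(z)$. Call $q$ a \emph{$\sigma$-model} of $p$ if the coefficients of $\Psi_q$ are bounded by $\sigma$ and the set of unmatched points of $D_p$ contains no ball of radius $\eta$.

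We claim that, for each fixed $R$, there is a $\sigma$ so that every $p$ has a $\sigma$-model. Cover $\mathcal V$ by finitely many semialgebraic sets of diameter at most $\eta$. The \emph{type} of $z\in(0,1)^d$ with respect to $p$ records whether $z\in D_p$ and, if so, the integer $\lfloor w_p(z)/\eta\rfloor$ and which members of the cover meet $\Gamma_p(\theta_p(z))$. There are finitely many types, and the points of each type form a set whose complexity is bounded independently of $p$. Let $\gamma$ be a quarter of the measure of a ball of radius $\eta$. By Wongkew's lemma there is a single grid so that, for every $p$, the type agrees with a function constant on the grid cubes outside a set of measure $\gamma$. There are finitely many such functions. Hence there are finitely many $q$ so that every $p$ has the same type as one of them outside a set of measure $2\gamma$.

For each of these $q$, and for $\sigma$ large enough, the following holds for all $z\in D_q$ outside a set of measure $\gamma$: every member of the cover that meets $\Gamma_q(\theta_q(z))$ contains a curve $\Psi_q\circ\ell'$ with $\ell'\subset B(0,\sigma)$ of direction $\theta_q(z)$. The unmatched points then have measure at most $3\gamma$, which proves the claim.

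The infimum of the $\sigma$ in the claim is a finite semialgebraic function of $R$. Such a function has polynomial growth \cite[Section 2.6]{BCR}, so we may take $\sigma=R^C$ when $R$ is large.

\emph{Step 3: comparing measures.} Let $q$ be such a model of the given $p$, and put $\kappa=J/J_q$. Let $\Theta'$ be the image under $\theta_q$ of the matched points of $\theta_p^{-1}(\Theta)$, and let $S'$ be the set of $y$ for which $\Psi_q(y)$ is at distance less than $1/R$ from $\Psi_p(G)$. As $\Psi_q$ has Lipschitz constant at most $R^C$ on $B(0,\sigma+1)$, the last assertion of the proposition holds.

The unmatched points form a set of bounded complexity that lies within $\eta$ of its boundary, so its measure is $O(\eta)$. Changing variables,
$$J|\Theta|\le J_q|\Theta'|+CR^n\eta.$$
There is an $x\in G$ with $|\det DP(x)|\le RJ$, so the definition of a patch gives $R^{-n}\lesssim RJ|U|$. Thus $CR^n\eta\le J|U|$, which is the required bound for $\kappa|\Theta|$.

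Finally, let $y\in S'$ and choose $x\in G$ with $|\Psi_q(y)-\Psi_p(x)|<1/R$. Then $|\Delta_q(y)|\ge|\Delta_p(x)|/2$, and there is a $y^*\in U$ with $P(y^*)=P_q(y)$ and $0<|\Delta_p(y^*)|\le4|\Delta_q(y)|$. By B\'ezout's theorem, $P_q$ is at most $m^n$-to-one on $S'$. The area formula gives
$$J_q|S'|=\int_{\R^n}\sum_{\substack{y\in S'\\P_q(y)=\zeta}}\frac{d\zeta}{|\Delta_q(y)|}\le4m^n\int_{\R^n}\sum_{\substack{y^*\in U,\ \Delta_p(y^*)\neq0\\P(y^*)=\zeta}}\frac{d\zeta}{|\Delta_p(y^*)|}\le4m^nJ|U|,$$
which completes the proof.
\end{proof}

\section{Polynomial coordinates at a typical point}

A \emph{chart} is a semialgebraic map $\psi:(0,1)^n\to\R^n$ whose Jacobian determinant is nonzero almost everywhere. We write $j^k\psi(u)$ for the list of its derivatives of order at most $k$ at $u$. We now attach a matrix $Q$ to this list. The coordinates of $Q^{-1}\Phi$ will be the polynomials from which the patches are built.

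\begin{prop}\label{local}
There are an integer $k$ and a semialgebraic map $\mathbf Q$, depending only on $n$, so that the $M\times M$ matrix $Q_\psi(u)=\mathbf Q(j^k\psi(u))$ has the following properties whenever $N\ge2$ and $\psi$ is a chart of complexity at most $N$. Outside a set of measure $1/N$, the matrix $Q=Q_\psi$ is smooth and invertible, and
\begin{enumerate}
\item[(i)] $|Q^{-1}(\Phi\circ\psi)|\le N^C$;
\item[(ii)] $|\xi|+\|Q^{-1}\partial_\xi Q\|\le N^C|Q^{-1}\partial_\xi(\Phi\circ\psi)|$ for all $\xi\in\R^n$;
\item[(iii)] $\|Q^{-1}\partial_nQ\|\le N^C$ if $\psi$ is affine in the last variable.
\end{enumerate}
Suppose also that $\psi=\tilde\psi\circ h$ on $D\subset(0,1)^n$, where the chart $\tilde\psi$ and the map $h:D\to(0,1)^n$ have complexity at most $N$, and $|\det Dh|\ge1/N$ almost everywhere. Then, outside a set of measure $1/N$,
\begin{enumerate}
\item[(iv)] $\dist\big(Q_\psi(u),Q_{\tilde\psi}(h(u))\big)\le C\log N$ for $u\in D$.
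\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the construction.} Near almost every point, $x=\psi(u)$ is a second system of coordinates. We write $\partial_i=\partial/\partial u_i$ and $\nabla_i=\partial/\partial x_i$, and we abbreviate $\Phi(x)$ to $\Phi$. For a vector field $v$, with components taken in the $x$-coordinates, the Taylor series of $f(x+sv(x))$ in $s$ is $\tau_v(s)f$, where
$$\tau_v(s)=\sum_{j\ge0}s^jT_{v,j},\qquad T_{v,j}=\sum_{|\alpha|=j}\frac{v^\alpha}{\alpha!}\nabla^\alpha.$$
Let $\nabla v$ be the Jacobian matrix of $v$ with respect to $x$, and put $X_{v,j}=((\nabla v)^jv)\cdot\nabla$. By the chain rule,
\begin{equation}\label{ode}
\tau_v'(s)=Z_v(s)\tau_v(s),\qquad Z_v(s):=\big((I+s\nabla v)^{-1}v\big)\cdot\nabla=\sum_{j\ge0}(-s)^jX_{v,j}.
\end{equation}

We can also write $T_{v,j}=\sum_\beta c_{j,\beta}(v)\partial^\beta$, with $c_{j,\beta}$ homogeneous of degree $j$ in $v$. Let $\mathcal C$ be the set of $v\in\R^n$ with $|c_{j,\beta}(v)|\le1$ for $1\le j\le n$ and all $\beta$. This is a compact neighborhood of the origin that depends only on $j^n\psi(u)$. For each $1\le j\le n$, choose a tuple of vectors in $\mathcal C$ maximizing the absolute value of the determinant of the square matrix $(v^\alpha)$, where $v$ runs through the tuple and $|\alpha|=j$. These choices can be made by functions of $j^n\psi(u)$ that are semialgebraic over $\mathbb Q$. Let $\mathcal E$ be the resulting finite set of vector fields. By Cramer's rule, at each point,
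\begin{equation}\label{cramer}
T_{v,j}\in\sum_{w\in\mathcal E}[-1,1]\,T_{w,j}\qquad\text{for }v\in\mathcal C,\ 1\le j\le n.
\end{equation}
Let $\cX=\{X_{w,j}:w\in\mathcal E,\ 0\le j<n\}$. Apply to $\Phi$ all products of fewer than $M$ members of $\cX$, including the empty product. The columns of $Q$ are the first $M$-tuple of the resulting vectors whose determinant has maximal absolute value.

The partial derivatives of a semialgebraic function of $j^k\psi$ agree almost everywhere with semialgebraic functions of $j^{k+1}\psi$ that do not depend on $\psi$. Indeed, we can stratify so that the function is smooth on each stratum. Almost every $u$ has a neighborhood that $j^k\psi$ maps into a single stratum, and there we apply the chain rule with the tangential gradient. Thus $Q=\mathbf Q(j^k\psi)$ almost everywhere, for a fixed $\mathbf Q$.

\emph{Step 2: passing to a valued field.} Suppose that no constant $C$ works. Then for each integer $\nu$ there are $N_\nu,\psi_\nu,\tilde\psi_\nu,h_\nu$ for which the conclusion, with $C=\nu$, fails on a set of measure greater than $1/N_\nu$. When it is (i)--(iii) that fail, we take $\tilde\psi_\nu=\psi_\nu$ and let $h_\nu$ be the identity.

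Consider all functions $f$ of $(N,u,j^k\psi(u),j^kh(u))$, with $k$ arbitrary, that are semialgebraic over $\mathbb Q$. There are countably many, and each gives a sequence of functions $f_\nu(u)$ that are tame with respect to $N_\nu$. By Lemma~\ref{logder}, we can choose constants $C_f$ so large that the sets where $|\nabla_u f_\nu|>N_\nu^{C_f}|f_\nu|$ have total measure at most $1/N_\nu$. Choose a point $u_\nu$ at which the conclusion fails, outside these sets and outside the null sets where smoothness or the chain rules above break down.

Modulo a nonprincipal ultrafilter, the sequences $(f_\nu(u_\nu))$ form a subfield $\cF$ of an ultrapower of $\R$. Put
$$\cO=\{f\in\cF:|f|\le N^C\text{ for some integer }C\}.$$
This is a valuation ring containing $\mathbb Q$, and we denote its maximal ideal by $\fm$. The $\partial_i$ define commuting derivations of $\cF$, and the module $\ft=\sum_i\cO\partial_i$ satisfies
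\begin{equation}\label{contract}
Xf\in\cO f\qquad\text{for all }X\in\ft,\ f\in\cF.
\end{equation}
Everything in Step 1 makes sense over $\cF$. To reach a contradiction, it suffices to prove that $Q$ is invertible and that (i)--(iv) hold in the ultrapower for some integer $C$.

\emph{Step 3: the lattice.} Call $v\in\cF^n$ \emph{admissible} if $c_{j,\beta}(v)\in\cO$ for $1\le j\le n$. By \eqref{ode}, each of the lists $T_{v,1},\dots,T_{v,n}$ and $X_{v,0},\dots,X_{v,n-1}$ consists of noncommutative polynomials, with rational coefficients, in the other. Differential operators with coefficients in $\cO$ form a ring, so $v$ is admissible if and only if $X_{v,j}\in\ft$ for $j<n$. The members of $\mathcal E$ are admissible, and every admissible $v$ lies in $N^C\mathcal C$ for some $C$. By \eqref{cramer}, an $\cO$-submodule of $\cF^M$ is therefore stable under $\cX$ if and only if it is stable under $X_{v,j}$ for all admissible $v$ and all $j<n$. Let $\Lambda$ be the smallest such submodule that contains $\Phi$.

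We claim that if $\phi\in\cF^M$ has at most $l$ nonzero coordinates, then the products of fewer than $l$ members of $\cX$, applied to $\phi$, span an $\cX$-stable module. This is trivial if $\phi=0$. Otherwise let $\phi_i\ne0$. For $X\in\cX$, the vector $X\phi-(X\phi_i/\phi_i)\phi$ has at most $l-1$ nonzero coordinates, and $X\phi_i/\phi_i\in\cO$ by \eqref{contract}. The sum of $\cO\phi$ and the stable modules generated by these vectors is stable, and the claim follows by induction on $l$.

Since $\mathcal E$ spans $\cF^n$, the space $\cF\Lambda$ contains all the $\nabla^\alpha\Phi$, and so equals $\cF^M$. By the claim and Cramer's rule, $Q$ is invertible and $\Lambda=Q\cO^M$. This gives (i). If $\psi$ is affine in the last variable, then $v=\partial_nx$ has $X_{v,0}=\partial_n$ and $(\nabla v)v=\partial_n^2x=0$. Thus $v$ is admissible and $\partial_n\Lambda\subset\Lambda$, which gives (iii). The entries of $Dh$ lie in $\cO$ by \eqref{contract}, and its determinant is a unit. Hence $\psi$ and $\tilde\psi$ define the same module $\ft$, the same admissible vectors, and the same $\Lambda$. This gives (iv).

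\emph{Step 4: admissibility to all orders.} Let
$$\fg=\{Y\in\ft:Y\Lambda\subset\Lambda\}=\{Y\in\ft:Q^{-1}(YQ)\text{ has entries in }\cO\}.$$
This is closed under brackets. It is defined by requiring finitely many linear forms, which span the dual of $\cF\ft$, to take values in $\cO$. Choosing $n$ of them with the largest determinant, we see that $\fg$ is a free $\cO$-module of rank $n$.

We claim that $X_{v,j}\in\fg$ for every admissible $v$ and \emph{every} $j\ge0$. Write $\chi(s)=\det(I+s\nabla v)=\sum\chi_js^j$. The Piola identity gives $\chi'(s)=\operatorname{div}(\chi(s)Z_v(s))$, with the divergence taken in the $x$-coordinates. For $Y=\sum y_i\partial_i\in\ft$ we have
$$\operatorname{div}Y=\sum_i\partial_iy_i+\frac{Y(\det D\psi)}{\det D\psi}\in\cO,$$
by \eqref{contract}. As $\chi_0=1$ and $(j+1)\chi_{j+1}=\operatorname{div}\sum_{i\le j}(-1)^i\chi_{j-i}X_{v,i}$, we find that $\chi_1,\dots,\chi_n\in\cO$. By the Cayley--Hamilton theorem, every $X_{v,j}$ is an $\cO$-linear combination of $X_{v,0},\dots,X_{v,n-1}\in\fg$, as claimed.

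Let $\Lambda_j\subset\Lambda$ be the $\cO$-span of the products of at most $j$ members of $\fg$ applied to $\Phi$, and let $\tau=\tau_w(s)$ with $w\in\mathcal E$. This is a ring automorphism of $\cF[[s]]$. By \eqref{ode}, $T_{w,j}$ is a rational combination of products of at most $j$ members of $\fg$. Thus $\tau$ restricts to bijections of $\cO[[s]]$, $\fm[[s]]$ and $\Lambda[[s]]$. Since $(\tau Y\tau^{-1})'=[Z_w,\tau Y\tau^{-1}]$, conjugation by $\tau$ maps $\fg[[s]]$ to itself, and it does so bijectively because it is the identity modulo $s$. Finally, $\tau\Phi=\Phi(x+sw)$ has degree at most $m$ in $s$, so it lies in $\Lambda_m[s]$. Together these facts give
\begin{equation}\label{jump}
\tau(\Lambda_j)\subset\Lambda_{j+m}[[s]].
\end{equation}

\emph{Step 5: the rank.} We claim that the map $\fg/\fm\fg\to\Lambda/\fm\Lambda$ induced by $Y\mapsto Y\Phi$ is injective. This will prove (ii). Indeed, if $Y_1,\dots,Y_n$ is a basis of $\fg$, the matrix with columns $Q^{-1}Y_i\Phi$ then has a left inverse with entries in $\cO$. Writing $\partial_\xi=\sum a_iY_i$, we obtain $|a|\le N^C|Q^{-1}\partial_\xi\Phi|$, while $|\xi|+\|Q^{-1}\partial_\xi Q\|\le N^C|a|$ by the definition of $\fg$.

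If the claim fails, then $\fg$ has a basis with $Y_n\Phi\in\fm\Lambda$. The module $\Lambda_j$ is spanned by the vectors $Y_1^{a_1}\cdots Y_n^{a_n}\Phi$ with $\sum a_i\le j$, and $\fm\Lambda$ is stable under $\fg$. Hence the image of $\Lambda_j$ in $\Lambda/\fm\Lambda$ has dimension at most $(j+1)^{n-1}$.

Let $\Bbbk$ be the fraction field of $(\cO/\fm)[[s_1,\dots,s_n]]$. Let $\bar\fg$ and $\bar\Lambda$ be obtained from $\fg/\fm\fg$ and $\Lambda/\fm\Lambda$ by extending scalars to $\Bbbk$, and let $\bar\Lambda_j$ be the span of the image of $\Lambda_j$. The members of $\bar\fg$ and the $\partial/\partial s_i$ act on $\Bbbk$ and $\bar\Lambda$, obeying the Leibniz rule. By Step 4, each $\tau_w(s_i)$ acts as an automorphism of $\Bbbk$, and as a semilinear bijection of $\bar\Lambda$ and, by conjugation, of $\bar\fg$.

For a product $\sigma=\tau_{w_1}(s_1)\cdots\tau_{w_l}(s_l)$ with $w_i\in\mathcal E$ and $l\le n$, we can write
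$$\sigma^{-1}\circ\frac{\partial}{\partial s_i}\circ\sigma=\frac{\partial}{\partial s_i}+W_i,\qquad W_i\in\fg[[s_1,\dots,s_l]],\quad 1\le i\le l.$$
To see this, note that multiplying $\sigma$ on the right by $\tau=\tau_w(s_{l+1})$ replaces the list $W_1,\dots,W_l$ by
$$\tau^{-1}W_1\tau,\ \dots,\ \tau^{-1}W_l\tau,\ \tau^{-1}Z_w(s_{l+1})\tau.$$
Choose $\sigma$ with $l\ge0$ maximal subject to $W_1,\dots,W_l$ being linearly independent in $\bar\fg$. Then their span contains the image of $\cX$. This is clear if $l=n$. If $l<n$, maximality gives $W_1\wedge\dots\wedge W_l\wedge Z_w(s_{l+1})=0$ for every $w\in\mathcal E$, and we expand in powers of $s_{l+1}$.

Now consider the subspace $H=\sigma^{-1}\bar\Lambda_{nm}$, of dimension at most $(nm+1)^{n-1}$. It contains $\Phi$, by \eqref{jump}. As $\bar\Lambda_{nm}$ is stable under $\partial/\partial s_i$, the space $H$ is stable under $\partial/\partial s_i+W_i$. If $\phi\in\Lambda$ has its image in $H$, then so does $W_i\phi$, because $\phi$ does not depend on $s$. Hence so does $X\phi$ for every $X\in\cX$. It follows that $H=\bar\Lambda$, which has dimension $M$. This contradicts \eqref{mdef}.
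\end{proof}

\section{Covering the segments with patches}

\begin{prop}\label{cover}
Let $N$ be sufficiently large and let $\lambda\ge N^{-1/2}$. Let $S\subset\R^n$, $\Omega\subset[-1,1]^d$ and $b:\Omega\to\R^n$ have complexity at most $N$. Write $\ell_v=F(v,\cdot)$, and suppose that $Y_v=\ell_v^{-1}(S)$ has measure at least $\lambda$ for all $v\in\Omega$. Then, with $R=N^C$, there are countably many $R$-patches $(P_i,J_i,G_i,U_i)$ and measurable sets $\Theta_i\subset\Omega$ so that
$$\sum_i|U_i|\lesssim|S|,\qquad\sum_i|\Theta_i|\gtrsim|\Omega|,$$
and so that, for each $v\in\Theta_i$, the segment $\ell_v$ belongs to the $i$th patch and there is an interval $I\subset[0,1]$ with
\begin{equation}\label{shade}
|Y_v\cap I|\gtrsim\lambda\qquad\text{and}\qquad\big|\{s\in Y_v\cap I:\ell_v(s)\notin G_i\}\big|\le1/N.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: good points.} With $\phi_\alpha$ from Lemma~\ref{atlas}, put $\pi_\alpha(u',s)=(\phi_\alpha(u'),s)$, $\psi_\alpha=F\circ\pi_\alpha$ and $Q_\alpha=Q_{\psi_\alpha}$. The $\psi_\alpha$ are tame charts, affine in the last variable. Let $\omega_\alpha(u)$ be the vector of $n\times n$ minors of $Q_\alpha(u)^{-1}(D\Phi)(\psi_\alpha(u))$, which is nonzero wherever it is defined.

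We claim that there are $R_0=N^C$ and tame open sets $B_\alpha\subset\psi_\alpha^{-1}(S)$, with $|\psi_\alpha^{-1}(S)\setminus B_\alpha|\lesssim N^{-2}$, that have the following properties. On $B_\alpha$ the matrices $D\psi_\alpha$ and $Q_\alpha$ are smooth and invertible, (i)--(iii) hold with $R_0$ in place of $N^C$, and $|\nabla\omega_\alpha|\le R_0|\omega_\alpha|$. Moreover,
\begin{equation}\label{agree}
\dist(Q_\alpha(u),Q_\beta(\tilde u))\le\log R_0\quad\text{if }u\in B_\alpha,\ \tilde u\in B_\beta\text{ and }\psi_\alpha(u)=\psi_\beta(\tilde u).
\end{equation}

All but \eqref{agree} follow from Proposition~\ref{local} and Lemma~\ref{logder}, with $N$ replaced by a power of $N$. For \eqref{agree}, restrict $F$ to the set of full measure where it is a local diffeomorphism. Its fibers then have at most $N^C$ points. Let $g_k$ be the tame, partially defined map that sends a point to the $k$th point of its fiber in lexicographic order. Preimages of null sets under $g_k$ are null. Fix $\alpha$ and apply Lemma~\ref{atlas} to the $\Omega$-component of each $g_k\circ\pi_\alpha$. We obtain a list of at most $N^C$ indices $\beta$ so that, outside a tame set of measure $N^{-2}$, each defined value of $g_k\circ\pi_\alpha$ lies in the image of a listed $\pi_\beta$.

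This gives at most $N^C$ tame maps $h=\pi_\beta^{-1}\circ g_k\circ\pi_\alpha$, each with $\psi_\alpha=\psi_\beta\circ h$. They are bounded, so by Lemma~\ref{logder} there is an $N_1=N^C$ such that all of them are smooth with $|\det Dh|\le N_1$ outside a further set of measure $N^{-2}$. Next we apply (iv), with a large power of $N$, to the restriction of each $h$ to $\{|\det Dh|\ge1/N_1\}$. We remove all of these tame exceptional sets from $B_\alpha$. Now if $u$ and $\tilde u$ are as in \eqref{agree}, then $\tilde u=h(u)$ and $u=\tilde h(\tilde u)$ for maps $h$ and $\tilde h$ attached to $\alpha$ and $\beta$ respectively. By the chain rule, $|\det Dh(u)|=|\det D\tilde h(\tilde u)|^{-1}\ge1/N_1$. Thus (iv) applies at $u$, and the claim is proved.

Let $B'_\alpha$ be the set of points at distance greater than $1/R_0$ from the complement of $B_\alpha$. Enlarging $R_0$, Wongkew's lemma gives $|B_\alpha\setminus B_\alpha'|\le N^{-2}$. Call $v=\phi_\alpha(u')$ \emph{good} if $b$ is smooth near $v$ and $(u',s)\in B_\alpha'$ for all $s\in Y_v$ outside a set of measure $1/(2N)$. By Fubini's theorem this holds for at least half of the $u'$. The Jacobian of $\phi_\alpha$ is essentially constant, so the good directions have measure $\gtrsim|\Omega|$.

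\emph{Step 2: variation along a segment.} Let $v=\phi_\alpha(u')$ be good. The jets of $\psi_\alpha$ are affine in $s$, so $Q(s)=Q_\alpha(u',s)$ has complexity bounded \emph{independently of $N$}. We can therefore cut $[0,1]$ into boundedly many points and intervals so that, on each interval, the statement ``$Q$ is $C^1$ and invertible, and $\|Q^{-1}Q'\|\le R_0$'' holds either everywhere or nowhere. One of the intervals, $I_v$, satisfies $|Y_v\cap I_v|\gtrsim\lambda$. This exceeds $1/N$, so the statement holds on $I_v$.

For $s_0\in I_v$, the function $f(s)=\|Q(s_0)^{-1}Q(s)\|$ has bounded complexity and satisfies $|f'|\le R_0f$ almost everywhere on $I_v$. By Lemma~\ref{logder},
$$\int_{I_v}\frac{|f'|}{f}\le1+\int_1^{R_0}\big|\{|f'|>\mu f\}\big|\,d\mu\lesssim\log R_0.$$
Thus there is an $R_1=R_0^C\ge R_0$ so that
\begin{equation}\label{osc}
\dist(Q(s),Q(s_0))\le\log R_1\qquad\text{for all }s,s_0\in I_v.
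\end{equation}

\emph{Step 3: the polynomial maps.} Take the cover of Theorem~\ref{nagata} with $r=6\log R_1$. For each member $\cB$, fix $Q_\cB\in\cB$ and put $\Phi_\cB=Q_\cB^{-1}\Phi$. Define the open set
$$U_\cB=\bigcup_\alpha\big\{\psi_\alpha(u):u\in B_\alpha,\ \dist(Q_\alpha(u),\cB)<2\log R_1\big\}\subset S.$$
By \eqref{agree}, all the $\cB$ with $x\in U_\cB$ meet a single ball of radius $3\log R_1$. Hence the $U_\cB$ have bounded overlap. The matrices $Q_\alpha(u)$ in this definition are within distance $\log R_2$ of $Q_\cB$, where $R_2=R_1^C$.

For a set $\iota$ of $n$ coordinates, let $P=P_{\cB,\iota}$ consist of those coordinates of $\Phi_\cB$. Let $G_{\cB,\iota}$ be the set of points $x=\psi_\alpha(u)$, with $u\in B_\alpha'$ and $\dist(Q_\alpha(u),\cB)\le\log R_1$, at which $\det DP(x)$ is a largest $n\times n$ minor of $D\Phi_\cB(x)$. By (i), we have $|P|\le R_0R_2$ on $G_{\cB,\iota}$. We claim that, for $x\in G_{\cB,\iota}$, every point of $B(P(x),R_2^{-C})$ equals $P(y)$ for some $y\in U_\cB$ with
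\begin{equation}\label{jac}
\tfrac12|\det DP(x)|\le|\det DP(y)|\le2|\det DP(x)|.
\end{equation}

Write $x=\psi(u_0)$, dropping the index $\alpha$. Put $\epsilon=R_2^{-2n-2}$ and consider the compact set
$$\mathcal N=\big\{u:|u-u_0|\le\epsilon,\ \|Q(u_0)^{-1}Q(u)-I\|\le\epsilon\big\}\subset B_\alpha,$$
whose image lies in $U_\cB$. On $\mathcal N$ we have $|\omega(u)-\omega(u_0)|\lesssim\epsilon R_0|\omega(u_0)|$. The vector of minors of $(D\Phi_\cB)(\psi(u))$ is $\bigwedge^n(Q_\cB^{-1}Q(u))\,\omega(u)$, so it differs from its value at $u_0$ by a relative error of $O(\epsilon R_0R_2^{2n})=O(1/R_2)$. Thus \eqref{jac} holds on $\psi(\mathcal N)$, and $\det DP$ remains comparable to the largest minor there. By Cramer's rule and (ii), for $u\in\mathcal N$ and $\xi\in\R^n$,
$$|\partial_\xi(P\circ\psi)|\gtrsim|\partial_\xi(\Phi_\cB\circ\psi)|\ge\frac{|Q^{-1}\partial_\xi(\Phi\circ\psi)|}{R_2}\ge\frac{|\xi|+\|Q^{-1}\partial_\xi Q\|}{R_0R_2}.$$
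Now lift a unit speed ray from $P(x)$ through the local diffeomorphism $P\circ\psi$, starting at $u_0$. While the lift stays in $\mathcal N$, both $u$ and $Q(u_0)^{-1}Q(u)$ move with speed $O(R_0R_2)$. It therefore cannot leave $\mathcal N$ before time $c\epsilon/(R_0R_2)$, which proves the claim.

\emph{Step 4: the patches.} Let $R_3=R_2^C$ with $C$ large. For $i=(\cB,\iota,J)$, where $J$ is an integer power of $R_3$, put $P_i=P_{\cB,\iota}$, $J_i=J$, and
$$G_i=G_{\cB,\iota}\cap\{J\le|\det DP_i|\le R_3^2J\},\qquad U_i=U_\cB\cap\{J/2\le|\det DP_i|\le2R_3^2J\}.$$
By Step 3, these are $R$-patches with $R=R_3^2$, and the $U_i\subset S$ have bounded overlap.

Let $v$ be good, and choose $\cB$ containing $Q(s_0)$ for some $s_0\in I_v$. The minors of $D\Phi_\cB$ are polynomials of bounded degree along $\ell_v$. Hence there is an interval $I\subset I_v$, with rational endpoints and $|Y_v\cap I|\gtrsim\lambda$, on which a single minor $\iota$ is largest. By \eqref{osc}, $\ell_v(s)\in G_{\cB,\iota}$ for all $s\in Y_v\cap I$ outside a set of measure $1/(2N)$.

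By the Remez inequality, a polynomial of degree at most $nm$ is at least $N^{-C}$ times its supremum on $[0,1]$, outside a set of measure $1/(2N)$. Applied to the coordinates of $P\circ\ell_v$, this gives $|P|\le R_3$ on the whole segment. It also gives $|\det DP(\ell_v(s))|\ge H/R_3$ outside a set of measure $1/(2N)$, where $H>0$ is the supremum of $|\det DP|$ on the segment. Choosing $J$ with $R_3J\le H<R_3^2J$, we see that $\ell_v$ belongs to the $i$th patch and that \eqref{shade} holds.

We let $\Theta_i$ be the set of all $v$ for which these two conclusions hold with some rational interval $I$. These sets are measurable and they cover the good directions.
\end{proof}

\section{Proofs of Theorem~\ref{mainThm} and Corollary~\ref{mainCor}}

Note first that $1\lesssim K_n^*(\rho)\le K_n(\rho)$, that these are nonincreasing in $\rho$, and that $K_n(\rho)\lesssim\rho^{1-n}$.

\begin{proof}[Proof of the lower bounds]
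Let $\delta\ge\rho$, so that $\#\T\lesssim\rho^{1-n}$. The union of any of the tubes has complexity $O(\rho^{1-n})$, so $K_n^*(\rho)\le A_n^*(C\rho^{1-n})$. Next, the union of the tubes splits into at most $(2/\rho)^C$ semialgebraic atoms, according to which tubes contain a given point. Given a measurable $S$, replace its intersection with each atom by the intersection of that atom with a half-space, chosen so that the measure is unchanged. Discard the rest of $S$. This preserves each $|T\cap S|$ and does not increase $|S|$, so $K_n(\rho)\le A_n((2/\rho)^C)$. This proves the lower bounds for large $E$. For bounded $E$ they follow by taking $S$ to be a ball.
\end{proof}

\begin{proof}[Proof of the upper bounds]
Suppose that $|T\cap S|\ge\lambda|T|$, and consider any direction within $\delta/2$ of that of $T$. The projection of $T$ along it has measure $O(\delta^{d})$, so some line in this direction meets $T\cap S$ in length $\gtrsim\lambda$. If $T\subset S$, then $S$ contains a unit line segment in this direction. The caps of directions arising from different tubes are essentially disjoint. After a rotation and a bounded dilation, it therefore suffices to prove that
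\begin{equation}\label{cont}
\lambda^n|\Omega_\lambda(S)|\lesssim K_n(E^{-C})|S|\qquad\text{and}\qquad|\Omega^*(S)|\lesssim K^*_n(E^{-C})|S|
\end{equation}
whenever $S$ has complexity at most $E$ and finite measure, and $0<\lambda\le1$.

We begin by reducing the first estimate to the case $\lambda\ge E^{-C}$. Take $\Omega$ and $b$ from Lemma~\ref{select}. Away from its critical points $F$ is at most $E^C$-to-one, so the area formula gives
\begin{equation}\label{area}
\int_{F^{-1}(S)}|\det DF(v,s)|\,dv\,ds\le E^C|S|.
\end{equation}
We may assume that $|S|\le\lambda^n|\Omega|$, as otherwise there is nothing to prove. With $L=8E^C$, the part of $F^{-1}(S)$ where $|\det DF|\ge(L\lambda)^d$ then has measure at most $\lambda|\Omega|/8$. Thus, for at least half of the $v\in\Omega$, the set of $s\in\ell_v^{-1}(S)$ with $|\det DF(v,s)|<(L\lambda)^d$ has measure at least $\lambda/4$. As the polynomial is monic, these $s$ lie within $L\lambda$ of its roots. Hence some interval of length $2L\lambda$ meets $\ell_v^{-1}(S)$ in measure at least $\lambda/(4d)$. Writing $\tilde S=(2L\lambda)^{-1}S$ and $\tilde\lambda=1/(8dL)$, we obtain
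$$|\Omega_\lambda(S)|\le2|\Omega_{\tilde\lambda}(\tilde S)|\qquad\text{and}\qquad\tilde\lambda^{-n}|\tilde S|=(4d)^n\lambda^{-n}|S|,$$
which completes the reduction.

Now suppose that $\lambda\ge E^{-C}$, and take $\Omega$ and $b$ from Lemma~\ref{select} again. Apply Proposition~\ref{cover} with $\lambda/2$ in place of $\lambda$ and with $N$ a large power of $E$. Then apply Proposition~\ref{model} to each patch with $\Theta_i\neq\emptyset$. We obtain $\kappa_i$, $S_i'$, $\Theta_i'$, and a common radius $\rho=E^{-C}$, which we may take much smaller than $\lambda$. By \eqref{shade}, for each direction in $\Theta_i'$ there is a $\rho$-tube $T$ with $|T\cap S_i'|\gtrsim\lambda|T|$. Selecting a maximal $\rho$-separated set of these directions gives
$$\lambda^n|\Theta_i'|\lesssim K_n(\rho)|S_i'|\lesssim\kappa_iK_n(\rho)|U_i|.$$
Hence $\lambda^n|\Theta_i|\lesssim K_n(\rho)|U_i|$, and summing in $i$ proves the first estimate of \eqref{cont}.

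For the second, take $\Omega=\Omega^*(S)$ and a tame $b$ with $\ell_v$ contained in $S$, and apply the two propositions as before with $\lambda=1$. By \eqref{area} and the monic property, we may also suppose that $|\Omega|\le N|S|$. Now the intervals in \eqref{shade} have $|I|\gtrsim1$ and $Y_v\cap I=I$. So for each direction in $\Theta_i'$ there is a cylinder
$$\{\ell'(s)+(y,0):s\in I,\ y\in\R^d,\ |y|<\rho\}$$
that lies in $S_i'$ except for a subset of measure $O(\rho^d/N)$. Take a maximal $\rho$-separated set of these directions, with $L_i$ elements, so that $|\Theta_i'|\lesssim L_i\rho^d$. After a bounded dilation, the corresponding cylinders contain $c\rho$-tubes with $c\rho$-separated directions. Applying the definition of $K_n^*$ to their union, we find that
$$L_i\rho^d\lesssim K_n^*(c\rho)\big(|S_i'|+L_i\rho^d/N\big).$$
If $K_n^*(c\rho)$ is less than a small multiple of $N$, we absorb the last term and sum in $i$ as before. Otherwise $|\Omega|\le N|S|\lesssim K_n^*(c\rho)|S|$, and again we are done.
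\end{proof}

\begin{proof}[Proof of Corollary~\ref{mainCor}]
We have $K_2(\rho)\lesssim\log(2/\rho)$ by C\'ordoba's maximal estimate \cite{Co}, and $K_2^*(\rho)\gtrsim\log(2/\rho)$ by the construction in \cite{Ke}. This gives (a). Part (b) is immediate, as the maximal conjecture says that $K_n(\rho)\le C_\varepsilon\rho^{-\varepsilon}$.

In (c), the part of the $\delta$-neighborhood of $Z$ in $B(0,2)$ has complexity at most $(2D)^C$, and measure $O(D\delta)$ by Wongkew's lemma. So it is enough to deduce $K_n^*(\rho)\le C_\varepsilon\rho^{-\varepsilon}$ from the hypothesis. This is a standard argument, which we include for completeness. We use freely that enlarging the radius of a neighborhood by a bounded factor enlarges its measure by a bounded factor.

If the estimate fails, there is an $a\in(0,1)$ so that, for arbitrarily small $\delta$, some direction-separated family has $|\bigcup_{T\in\T}T|\le\delta^{a+d}\#\T$. Group the tubes according to their rough position and direction, keep the best group, and apply a rigid motion and a bounded dilation. We obtain a $c\delta$-separated set $V\subset[-1,1]^d$ and segments $\{(b_v+tv,t):0\le t\le1\}$, with $v\in V$ and $|b_v|\lesssim1$, whose $\delta$-neighborhoods have a union of measure $O(\delta^{a+d}\#V)$. We may suppose that $1/\delta$ is an integer.

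With positive probability, the union of $O(\log(1/\delta)/(\delta^d\#V))$ random bounded translates $V+w$ is $\delta$-dense in $[0,1]^d$. The shears $(x,t)\mapsto(x+tw,t)$ preserve measure. Hence there is a map $f_\delta:[0,1)^d\to\R^d$, bounded uniformly in $\delta$ and constant on grid cubes of side $\delta$, so that the $\delta$-neighborhood of
$$X_\delta=\{(f_\delta(v)+tv,t):v\in[0,1)^d,\ 0\le t\le1\}$$
has measure at most $\delta^{a/2}$.

Take a rapidly decreasing sequence $\delta_k$ of these scales, and put $\eta_0=1$ and $\eta_k=\delta_1\cdots\delta_k$. Let
$$f(v)=\sum_{k\ge1}\eta_{k-1}f_{\delta_k}(\{v/\eta_{k-1}\}),$$
where the braces denote fractional parts, and let $X$ be the union of the segments $(f(v)+tv,t)$. Then $X$ lies within $O(\eta_k)$ of $\eta_{k-1}^{-d}$ copies of $X_{\delta_k}$, each sheared, translated and contracted horizontally by $\eta_{k-1}$. Its $\eta_k$-neighborhood therefore has measure $O(\delta_k^{a/2}+\eta_k)=O(\eta_k^{a/3})$. Finitely many rotations of the closure of $X$ form a Kakeya set of Hausdorff dimension at most $n-a/3$, contrary to the hypothesis.
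\end{proof}

\end{document}
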